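\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\bP}{\mathbf P}
\newcommand{\bi}{\mathbf i}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Pf}{\noindent{\em Proof.} }
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\cone}{cone}
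\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{The Cox ring of a blown-up projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cox rings, blow-ups, Kac--Moody algebras, Frobenius splitting}

\begin{abstract}
Let $X$ be the blow-up of $\PP^n$, $n\geq2$, at any number $r\geq n+2$ of very general points. Its Cox ring is usually not finitely generated. We prove that, in every characteristic, each element of anticanonical degree $\ell\geq1$ is a linear combination of products of $\ell$ elements of degree $1$. The same holds for all of Mukai's blow-ups of products of projective spaces. For very general points, this extends the theorem of Batyrev and Popov on Del Pezzo surfaces to all dimensions and to infinite root systems.
\end{abstract}

\maketitle

\section{Introduction}

The Cox ring \cite{HK} of a smooth projective variety $X$ over a field $\Bbbk$, with free Picard group of finite rank, is the algebra
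\[ \Cox(X)=\bigoplus_{D\in\Pic(X)}H^0(X,\OO(D)). \]
We study it for the varieties $X=X_{a,b,c}$ of Mukai \cite{Mu}. Here $a,c\geq2$, $b\geq1$, and $X$ is the blow-up of $(\PP^{c-1})^{a-1}$ at $r=b+c$ points. We assume that the dimension $n=(a-1)(c-1)$ is at least $2$. The case $a=2$ is the blow-up of $\PP^n$ at $r\geq n+2$ points.

The hyperplane classes $H_1,\dots,H_{a-1}$ and the exceptional classes $E_1,\dots,E_r$ form a basis of $\Pic(X)$. The {\em anticanonical degree}
\[ \deg\Big(\sum d_kH_k-\sum m_iE_i\Big)=c\sum d_k-\sum m_i \]
defines a grading $\Cox(X)=\bigoplus_{\ell\in\mathbb Z}\Cox(X)^\ell$. On a surface it is the intersection number with $-K$.

Batyrev and Popov proved that the Cox ring of a Del Pezzo surface of degree at most $6$ is generated in degree $1$ \cite[Theorem 3.2]{BP}. Castravet and Tevelev \cite{CT} proved the same for $n+3$ points in $\PP^n$. Lesieutre and Park \cite{LP} treated further cases, including seven points in $\PP^3$. They left open $X_{2,3,5}$ (eight points in $\PP^4$), $X_{3,2,4}$ and $X_{3,2,5}$. All these varieties are of {\em finite type}, that is,
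\begin{equation}\label{finite}
\frac1a+\frac1b+\frac1c>1 .
\end{equation}
For very general points, \eqref{finite} is equivalent to the finite generation of $\Cox(X)$ \cite{Mu,CT}.

\begin{rem}
The varieties of finite type are also the subject of the recent preprint \cite{Cl}. Generators for rational surfaces with nef anticanonical class are studied in \cite{AP}. Our contribution is the removal of \eqref{finite} in arbitrary dimension.
\end{rem}

In this paper, we show that for very general points, for all $a,b,c$ and in every characteristic,
\[ \text{\em the map }\ \operatorname{Sym}^\ell\Cox(X)^1\longrightarrow\Cox(X)^\ell\ \text{ \em is surjective for every }\ \ell\geq1 \]
(Theorem \ref{Gen}). So $\Cox(X)$ is always generated by elements of degree at most $1$. Elements of degree $\leq0$ do occur when \eqref{finite} fails, and we do not determine the generators of those degrees. Unlike \cite{BP}, we need the points to be very general.

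The dimensions of the spaces $H^0(X,\OO(D))$ are not known in general, and the proof does not compute them. In Section 3 we prove an asymptotic statement: if $D$ is effective, has positive degree and pairs nonnegatively with all exceptional classes, then the sections of large multiples of $D$ are polynomials in the equations of exceptional divisors. In Section 4 we construct, in characteristic $p$, a Frobenius split quotient $B$ of the homogeneous coordinate ring of a Kac--Moody flag variety $G/P$. We show that $B$ lies in the Cox ring of a special configuration of points. In Section 5 the splitting turns the asymptotic statement into an exact one. It also gives the vanishing theorem needed to deform the configuration.

\begin{rem}
A relation between $\Cox(X)$ and $G/P$ was proposed in \cite{BP}. In finite type, embeddings of universal torsors into cones over $G/P$ were found in \cite{De,SS,SV}. Our ring $B$ comes from a Kac--Moody analogue of a regular semisimple Lusztig variety. For reductive groups these varieties were shown to be Frobenius split by Brosnan, Hong and Lee \cite{BHL}. The idea of obtaining splittings from Lusztig's map ${\rm Fr}'$ is due to Kumar and Littelmann \cite{KL}, and the way we use a splitting goes back to \cite{MR}. The conjugation in Proposition \ref{Weyl} is the one behind the Weyl group action on geometric crystals \cite{BK}.
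\end{rem}

\begin{rem}
Section 3 adapts variation of GIT \cite{Th,DH} and orbit cones \cite{BH} to a ring that need not be noetherian. Chamber decompositions of the positive-degree part of the effective cone were proposed in \cite{BDPS}.
\end{rem}

\section{Mukai's Blow-ups}

We recall the Weyl group action from \cite{Mu}, in a form that also applies to families.

Let $\Lambda$ be the lattice with basis $H_1,\dots,H_{a-1},E_1,\dots,E_r$ and with the form
\[ (H_k,H_l)=c-1-\delta_{kl},\qquad (H_k,E_i)=0,\qquad (E_i,E_j)=-\delta_{ij}. \]
This form is nondegenerate and has exactly one positive eigenvalue. The class $-K=c\sum H_k-(n-1)\sum E_i$ satisfies $(D,-K)=(n-1)\deg D$. The {\em simple roots} are
\[ \gamma_j=E_{j-1}-E_j\ \ (2\leq j\leq r),\qquad H_1-E_1-\dots-E_c,\qquad H_{k+1}-H_k . \]
Their Dynkin diagram is the tree $T_{a,b,c}$ with central vertex $\gamma_{c+1}$. The reflections $s_\alpha(D)=D+(D,\alpha)\alpha$ generate the Weyl group $W$, which preserves the form and the degree. The {\em exceptional classes} are the elements of $\cE=W E_r$. We put
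\[ \cC=\cone(\cE),\qquad
\cN=\{D\in\Lambda_\RR:\ \deg D>0,\ (D,E)\geq0\ \text{for all }E\in\cE\}. \]
Here $\cone$ means the set of finite nonnegative combinations; it need not be closed.

The class $E_r$ and the simple roots form a basis of $\Lambda$. We have $(E_r,\gamma_r)=1$, and $E_r$ is orthogonal to the other simple roots, so it behaves as a fundamental weight. Hence every $E\in\cE$ other than $E_r$ equals $E_r+\beta$, where $\beta$ is a sum of simple roots in which $\gamma_r$ occurs \cite[\S3.12, \S11.2]{Kac}. This has three consequences:
\begin{itemize}
\item $(E,E')\geq0$ for distinct $E,E'\in\cE$;
\item the class $H=\sum H_k$ belongs to $\cN$;
\item the linear function $\eta$ that is $0$ on $E_r$ and $1$ on the simple roots is nonnegative on $\cE$, and each set $\{E\in\cE:\eta(E)\leq M\}$ is finite.
\end{itemize}

For $1\leq i\leq c$ and $1\leq k<a$, consider the exceptional classes
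\[ F_{0i}=E_i,\qquad F_{ki}=H_k-(E_1+\dots+E_c)+E_i . \]
They form an $a\times c$ matrix. A subgroup $S_a\times S_c\subset W$ permutes its rows and columns and fixes each element of $\tau_0=\{E_{c+1},\dots,E_r\}$. The group $W$ is generated by $S_a$ and the permutations of $E_1,\dots,E_r$. We call the sets $w\tau_0$, $w\in W$, {\em simplices}.

\medskip
Let $\OO$ be a field or a discrete valuation ring. Let $\bP=(P_1,\dots,P_r)$ be a configuration of $\OO$-points of $(\PP^{c-1})^{a-1}$. Assume that it is {\em linearly general}: in each factor, any $c$ of the points give a basis of $\OO^c$. Let $z_{k1},\dots,z_{kc}$ be coordinates on the $k$-th factor. We grade $\OO[z_{ki}][x_1^{\pm1},\dots,x_r^{\pm1}]$ by $\Lambda$, giving $z_{ki}$ the class $H_k$ and $x_i$ the class $E_i$. The formula
\[ \nu_i\big(f(z)\,x_1^{e_1}\cdots x_r^{e_r}\big)=e_i+\mult_{P_i}f \]
defines graded valuations. The Cox ring of the blow-up is the normal domain
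\[ R=R(\bP)=\{g:\ \nu_1(g),\dots,\nu_r(g)\geq0\}=\bigoplus_{D\in\Lambda}R_D . \]

Choose the coordinates so that $P_1,\dots,P_c$ are the coordinate points. Put $x_{0i}=x_i$ and $x_{ki}=z_{ki}x_i/(x_1\cdots x_c)$, so that $x_{ki}$ has class $F_{ki}$. The conditions $\nu_1,\dots,\nu_c\geq0$ define the {\em standard chart}
\begin{equation}\label{std}
R[1/(x_{c+1}\cdots x_r)]=\OO[x_{ki}][x_{c+1}^{\pm1},\dots,x_r^{\pm1}].
\end{equation}
The Laurent monomials of class $0$ in these variables are the characters of the open torus of $(\PP^{c-1})^{a-1}$, which contains $P_{c+1},\dots,P_r$. If $f$ is a function on this torus, $\mu$ is a Laurent monomial and $j>c$, then $\nu_j(f\mu)$ is $\mult_{P_j}f$ plus the exponent of $x_j$ in $\mu$.

A permutation $w\in S_a$ of the rows of $(x_{ki})$ induces an automorphism of the torus. For the rows $0$ and $1$ it is the standard Cremona transformation. Moving $P_{c+1},\dots,P_r$ by this automorphism, we get a configuration $\bP'$. By the description of $\nu_j$ just given, the permutation is an isomorphism $R(\bP)\to R(\bP')$ that acts on classes by $w$.

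\begin{dfn}
The configuration $\bP$ is in {\em general position} if it remains linearly general under all sequences of these transformations and of permutations of the points.
\end{dfn}

\begin{prop}\label{charts}
Let $\bP$ be in general position.

(i) For $E\in\cE$, the module $R_E$ is free on one generator $x_E$. If $(D,E)<0$, then $R_D=x_ER_{D-E}$.

(ii) For a simplex $\tau$, put $\pi_\tau=\prod_{E\in\tau}x_E$. Then
\[ R[1/\pi_\tau]=\OO[x_F:F\in\cE\cap\tau^\perp][x_E^{\pm1}:E\in\tau], \]
with $ac+b$ independent variables. If one element of $\tau$ is replaced by some $F\in\cE\cap\tau^\perp$, the result is again a simplex.
\end{prop}

\Pf By the isomorphisms above, we may take $E=E_r$ and $\tau=\tau_0$. Then (i) is clear. If $F\in\cE\cap\tau_0^\perp$, then $x_F$ is an element of \eqref{std} of degree $1$ that does not involve $x_{c+1},\dots,x_r$. So $F$ is one of the $F_{ki}$, and the formula in (ii) is \eqref{std}. For the last assertion, move $F$ to $E_c$ by $S_a\times S_c$ and transpose two points. \qed

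\begin{rem}\label{lift}
Let $\OO$ have uniformizer $\varepsilon$, and suppose that the reduction $\bP^0$ of $\bP$ is in general position. Then so is $\bP$, since linear generality means that certain determinants are units, and the transformations commute with reduction. The reduction map $R(\bP)\to R(\bP^0)$ has kernel $\varepsilon R(\bP)$. It takes $x_E$ to a generator of $R(\bP^0)_E$, so it becomes surjective after inverting any $\pi_\tau$. It need not be surjective itself.
\end{rem}

\section{Orbit cones in $\Spec\Cox(X)$}

In this section $\bP$ is any configuration in general position over $\OO$. For a prime ideal $\fp\subset R$, put $\supp\fp=\{E\in\cE:x_E\notin\fp\}$. Let $U\subset\Spec R$ be the union of the charts $\Spec R[1/\pi_\tau]$. Thus $\fp\in U$ if and only if $\supp\fp$ contains a simplex.

For a set $\rho$ of pairwise orthogonal exceptional classes, the projection of $D$ to $\rho^\perp$ is
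\[ D_\rho=D+\sum_{E\in\rho}(D,E)E . \]
Suppose that $\supp\fp$ contains a simplex $\tau$ and a class $E$. Some monomial in the expansion of $x_E$ in $R[1/\pi_\tau]$ does not vanish at $\fp$. Therefore
\begin{equation}\label{expand}
E_\tau=\sum_{F\in\supp\fp\,\cap\,\tau^\perp}n_FF,\qquad n_F\geq0 .
\end{equation}

\begin{prop}\label{exchange}
Let $\fp\in U$. Every set $\rho\subset\supp\fp$ of at most $b$ pairwise orthogonal classes is contained in a simplex $\tau\subset\supp\fp$.
\end{prop}

\Pf We use induction on $|\rho|$. Write $\rho=\rho'\sqcup\{E\}$. Among the simplices with $\rho'\subset\tau\subset\supp\fp$, choose one that minimizes $\sum_{E'\in\tau}m_{E'}$, where $m_{E'}=(E,E')$. This sum is an integer $\geq-1$.

Suppose that $E\notin\tau$. Then all $m_{E'}$ are nonnegative. They vanish on $\rho'$, so their maximum $m$ is attained on $\tau\setminus\rho'$. By \ref{charts}(ii) and minimality, $(E,F)\geq m$ for every $F$ in \eqref{expand}. Taking degrees in \eqref{expand} gives $\sum n_F=1+\sum m_{E'}$. Pairing \eqref{expand} with $E$ gives
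\[ -1+\sum m_{E'}^2=\sum n_F(E,F)\geq m\Big(1+\sum m_{E'}\Big)\geq\sum m_{E'}^2, \]
a contradiction. \qed

\begin{prop}\label{convex}
Let $\emptyset\neq\Sigma\subset\cE$, and let $D\in\Lambda_\RR$ have positive degree. Suppose that for each $E\in\Sigma$ there is $k\in\RR$ with $D+kE\in\cone\Sigma$. Then $D\in\cone\Sigma$.
\end{prop}

\Pf We use induction on the dimension of the span of $\Sigma$, which contains $D$. We may assume that $D$ is not in the relative interior of $\cone\Sigma$. Then the segment from a relative interior point $A$ to $D$ meets the relative boundary in a point $D'$, and $\deg D'>0$. Choose a linear function $\lambda$ with $\lambda\geq0$ on $\Sigma$, $\lambda(A)>0$ and $\lambda(D')=0$. Then $\lambda(D)\leq0$.

The point $D'$ is a limit of sums $\sum_{E\in\Sigma}c_EE$ with $c_E\geq0$. Along this sequence, $\sum c_E\to\deg D'$, the sums $\sum c_E\eta(E)$ are bounded, and $\sum c_E\lambda(E)\to0$. So for a large $M$ the finite set $\{E\in\Sigma:\eta(E)\leq M\}$ eventually carries total coefficient at least $\frac12\deg D'$. Hence $\Sigma'=\Sigma\cap\ker\lambda$ is nonempty.

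For $E\in\Sigma'$, the condition $D+kE\in\cone\Sigma$ forces $\lambda(D)=0$ and $D+kE\in\cone\Sigma'$. By induction $D\in\cone\Sigma'$. \qed

\begin{prop}\label{orbit}
For $\fp\in U$ and $D\in\cN$, the following are equivalent:

(i) $D\in\cone(\supp\fp)$;

(ii) $D_\tau\in\cone(\supp\fp\cap\tau^\perp)$ for every simplex $\tau\subset\supp\fp$;

(iii) $D$ is a nonnegative combination of elements of $\supp\fp$ in which all elements of some simplex have positive coefficients.

\noindent In particular, every effective class in $\cN$ belongs to $\cC$.
\end{prop}

\Pf Clearly (iii) implies (i), and (i) implies (ii) by \eqref{expand}.

Assume (ii). For $\rho$ as in \ref{exchange}, put $\Sigma_\rho=\supp\fp\cap\rho^\perp$. We show that $D_\rho\in\cone\Sigma_\rho$ by descending induction on $|\rho|$. For $|\rho|=b$ this is (ii). If $|\rho|<b$, then $\Sigma_\rho\neq\emptyset$ by \ref{exchange}, and $\deg D_\rho\geq\deg D>0$. For $E\in\Sigma_\rho$ we have
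\[ D_\rho+(D,E)E=D_{\rho\cup\{E\}}\in\cone\Sigma_\rho , \]
so \ref{convex} applies. The case $\rho=\emptyset$ gives (i).

Now suppose that $|\rho|<b$ and that $D$ has a nonnegative expression in $\supp\fp$ with positive coefficients on $\rho$. For small $\delta>0$ the same holds for $D-\delta(D_\rho-D)$, and
\[ (1+\delta)D=\big(D-\delta(D_\rho-D)\big)+\delta D_\rho . \]
Since $0\neq D_\rho\in\cone\Sigma_\rho$, we can add an element of $\Sigma_\rho$ to $\rho$. After $b$ steps we obtain (iii).

For the last statement take $\fp=0$. If $R_D\neq0$, then (ii) holds by \ref{charts}(ii). \qed

\medskip
Let $D\in\cN\cap\cC$ be an integral class. A monomial $m$ in the $x_E$ is {\em admissible} for $D$ if it has some $\pi_\tau$ as a factor and its class is a positive integral multiple of $D$. Then $R[1/m]$ is a finitely generated $\OO$-algebra. Put $Z_m=\Spec R[1/m]_0$, where $0\in\Lambda$, and take unions over all admissible $m$:
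\[ U(D)=\bigcup_m\Spec R[1/m]\subset U,\qquad
Z(D)=\bigcup_mZ_m\subset\Proj\bigoplus_{j\geq0}R_{jD}. \]
The scheme $Z(D)$ is integral, separated and locally of finite type over $\OO$. The map $U(D)\to Z(D)$ is a good quotient by the torus $T$ with character lattice $\Lambda$. These objects depend only on the ray of $D$, so they are defined for rational $D$. For such $D$ the coefficients in \ref{orbit}(iii) can be chosen rational. Hence
\[ U(D)=\{\fp\in U:\ D\in\cone(\supp\fp)\}. \]

\begin{theo}\label{proper}
For every rational $D\in\cN\cap\cC$, the scheme $Z(D)$ is proper over $\OO$.
\end{theo}

\Pf First let $D=H$. Then $\Proj\bigoplus R_{jH}=(\PP^{c-1})^{a-1}$. A point $(z_{ki})$ of this product is the image of the point of the standard chart with $x_1=\dots=x_r=1$ and $x_{ki}=z_{ki}$. Some product $\prod_kz_{ki_k}$ is nonzero there, and it is a monomial of class $H$ in the $x_E$. So this point lies in $U(H)$, and $Z(H)$ is the whole product.

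In general, consider the segment $D_t=(1-t)H+tD$, $0\leq t\leq1$, which lies in $\cN\cap\cC$. The conditions in \ref{orbit}(ii) are rational polyhedral, and up to $W$ there are finitely many of them. So there is a finite set $\Xi\subset\Lambda$ such that all of them are given by inequalities $(\xi,\cdot)\geq0$ with $\xi\in W\Xi$.

We claim that only finitely many of the hyperplanes $\xi^\perp$ meet the segment. Since $D_t\in\cN\cap\cC$, we have $(D_t,D_t)\geq0$ and $(D_t,-K)>0$. For a small $\delta>0$, all the classes $A_t=D_t-\delta K$ therefore have positive square. The numbers $(\xi,\xi)$ and $(\xi,K)$ are bounded on $W\Xi$. If $(\xi,D_t)=0$, then $(\xi,A_t)$ is bounded too. The form is negative definite on $A_t^\perp$, and $[0,1]$ is compact. So these $\xi$ lie in a bounded subset of $\Lambda$, which proves the claim.

Thus finitely many rational points divide $[0,1]$ into open intervals on which the signs of all $(\xi,D_t)$ are constant. By \ref{orbit}, the set $U(D_t)$ is the same for all rational $t$ in such an interval, and it is contained in $U(D_{t_0})$ for each endpoint $t_0$. We get a dominant morphism
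\[ \phi:Z(D_t)\to Z(D_{t_0}). \]

Let $m$ be admissible for $D_{t_0}$. The ring $R[1/m]$ is spanned by the fractions $m'/m^e$, where $m'$ is a monomial in the $x_E$ and $e\geq0$. If the class of such a fraction is a positive multiple of $D_t$, then the class of $m'$ is a positive multiple of some $D_{t'}$, with $t'$ in the same open interval. It follows that $U(D_t)\cap\Spec R[1/m]$ is exactly the $D_t$-semistable locus of $\Spec R[1/m]$. Its quotient $\phi^{-1}(Z_m)$ is therefore projective over $Z_m$.

So $\phi$ is proper and surjective. Both schemes are separated and locally of finite type, so one is proper if and only if the other is. In finitely many steps we pass from $H$ to $D$. \qed

\begin{coro}\label{asym}
Let $D\in\cN\cap\cC$ be integral, and let $\OO_Z(j)$ be the sheaf on $Z=Z(D)$ whose sections over $Z_m$ are $R[1/m]_{jD}$. Let $S\subset R$ be the subalgebra generated by the $x_E$. Then $H^0(Z,\OO_Z(1))=R_D$, and for all $j\gg0$,
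\[ H^1(Z,\OO_Z(j))=0,\qquad R_{jD}=S_{jD}. \]
\end{coro}

\Pf The sheaves $\OO_Z(j)$ are coherent. Cover $Z$ by $Z_{m_0},\dots,Z_{m_k}$, where the $m_i$ have the same class. They define a morphism $Z\to\PP^k_\OO$ that is affine and proper, hence finite. Serre's theorems give the vanishing. They also show that $\bigoplus_{j\geq0}H^0(Z,\OO_Z(j))$ is a finite module over $\OO[m_0,\dots,m_k]$. Since $R$ is normal, this ring equals $\bigoplus_{j\geq0} R_{jD}$.

Finally, $S[1/m_i]=R[1/m_i]$ by \ref{charts}(ii). So the finite graded module $\bigoplus_{j\geq0} R_{jD}/S_{jD}$ is killed by a power of each $m_i$, and it vanishes in large degrees. \qed

\section{A quotient of the coordinate ring of $G/P$}

Let $p$ be a prime. Let $\FF$ be an algebraically closed field of characteristic $p$, large enough to admit an injective homomorphism $q:\Lambda\to\FF^*$. We regard $q$ as a point of $T$. A {\em splitting} of an $\FF$-algebra is an additive map $\sigma$ with $\sigma(1)=1$ and $\sigma(g^ph)=g\,\sigma(h)$. It is {\em graded} if it takes elements of class $pD$ to elements of class $D$. The {\em standard splitting} $\sigma_{\rm st}$ of a polynomial ring takes a term $\lambda t^e$ to $\lambda^{1/p}t^{e/p}$ if $p$ divides the multi-index $e$, and to $0$ otherwise.

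Consider the Kac--Moody algebra with diagram $T_{a,b,c}$ and Chevalley generators $e_\alpha,f_\alpha$. Let $\cU_{\mathbb Z}$ be the ring generated by the divided powers $f_\alpha^{(k)}$, and put $\cU=\cU_{\mathbb Z}\otimes\FF$. We give $f_\alpha$ the class $\alpha$. The graded dual of the Hopf algebra $\cU$ is the coordinate ring $\FF[N]$ of a pro-unipotent group $N$. The points of $N$ are the group-like elements $u=\sum_\beta u_\beta$ of the completion of $\cU$. Examples are $f_\alpha(t)=\sum t^kf_\alpha^{(k)}$ and
\[ f_\bi(t)=f_{\alpha_1}(t_1)\cdots f_{\alpha_k}(t_k), \]
where $\bi=(\alpha_1,\dots,\alpha_k)$ is a word in the simple roots. An element of $\FF[N]$ that vanishes on all $f_\bi(t)$ is zero, because the $f_\alpha^{(k)}$ generate $\cU$.

Let $\varpi$ be the fundamental weight of the vertex $\gamma_r$. Let $V_\ell=\cU_{\mathbb Z}v\otimes\FF$, where $v$ is a highest weight vector of the irreducible complex representation of weight $\ell\varpi$. We give its weight space of weight $\ell\varpi-\beta$ the class $\ell E_r+\beta\in\Lambda$. This labelling is $W$-equivariant, and it defines an action of $T$. The module $V_\ell$ is integrable, so for each simple root $\alpha$ the operators $e_\alpha(t)$ and $f_\alpha(t)$ generate an action of $SL_2$. We use the following known facts.

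\begin{enumerate}
\item[(a)] The annihilator of $v$ in $\cU$ is the left ideal generated by the $f_\alpha^{(k)}$ with $k>\ell(E_r,\alpha)$ \cite[Theorems 14.3.2 and 14.4.11]{Lu}.
\item[(b)] The classes that occur in $V_1$ lie in the convex hull of $\cE$ \cite[Proposition 11.3]{Kac}. Each $E\in\cE$ has multiplicity $1$.
\item[(c)] Embed the graded dual $\cA_\ell$ of $V_\ell$ in $\FF[N]$ by $\psi(u)=\psi(uv)$. Then $\cA_\ell\cA_{\ell'}=\cA_{\ell+\ell'}$ (\cite[Corollaire 2]{Ma}; see also \cite[\S1]{Kato}).
\item[(d)] The algebra $\cU_{\mathbb Z}\otimes\FF_p$ has an endomorphism ${\rm Fr}'$ with ${\rm Fr}'(f_\alpha^{(k)})=f_\alpha^{(pk)}$. This is \cite[Theorem 35.1.8]{Lu} over $\FF_p$, with $l=p$ and quantum parameter $1$. Its hypotheses hold for a simply laced tree.
\end{enumerate}

By (c), the homogeneous coordinate ring of $G/P$,
\[ \cA=\bigoplus_{\ell\geq0}\cA_\ell\,x^\ell\subset\FF[N][x], \]
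is generated in degree $1$. It is graded by $\Lambda$, with $x$ of class $E_r$.

Write ${}^qu=\sum q(\beta)u_\beta$ for the conjugate of $u$ by $q$. For $y\in N$, the equation ${}^qu=uy$ with $u_0=1$ is the recursion
\begin{equation}\label{rec}
(q(\beta)-1)\,u_\beta=\sum_{\beta'+\beta''=\beta,\ \beta''\neq0}u_{\beta'}y_{\beta''}.
\end{equation}
It has a unique solution $u(y)$. This solution is group-like, since its coproduct and $u\otimes u$ solve the same recursion for $y\otimes y$. Thus $y\mapsto u(y)$ is a $T$-equivariant automorphism of the scheme $N$, with inverse $u\mapsto u^{-1}\,{}^qu$. The homomorphisms
\[ \theta_\bi:\FF[N][x]\to\FF[t][x],\qquad \psi x^\ell\mapsto\psi\big(u(f_\bi(t))\big)x^\ell, \]
are therefore jointly injective.

\begin{prop}\label{split}
The ring $\cA$ has a graded splitting $\sigma$ such that $\theta_\bi\sigma=\sigma_{\rm st}\theta_\bi$ for every word $\bi$.
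\end{prop}

\Pf For $\psi\in\FF[N]$, define $\sigma_0\psi$ by $(\sigma_0\psi)(w)=\psi({\rm Fr}'w)^{1/p}$ for $w\in\cU_{\mathbb Z}\otimes\FF_p$. By (d),
\[ (\sigma_0\psi)(f_\bi(t))=\sigma_{\rm st}\big(\psi(f_\bi(t))\big). \]
Transport $\sigma_0$ by the automorphism $y\mapsto u(y)$, and extend it to $\FF[N][x]$ by the standard rule in $x$. The resulting graded map $\sigma$ satisfies $\theta_\bi\sigma=\sigma_{\rm st}\theta_\bi$. By joint injectivity it is a splitting. It remains to prove that $\sigma(\cA_{p\ell})\subset\cA_\ell$.

By (a), $\psi$ belongs to $\cA_\ell$ if and only if, for each simple root $\alpha$, the polynomial $\psi(uf_\alpha(\lambda))$ has degree at most $d=\ell(E_r,\alpha)$ in $\lambda$. Replacing $u$ by $uf_\alpha(\lambda)$ replaces $y$ by $f_\alpha(-\lambda)\,y\,f_\alpha(q(\alpha)\lambda)$. Consider a word $(\alpha,\bi,\alpha)$ with variables $(t',t,t'')$, and put $\zeta=q(\alpha)t'+t''$. The condition then says that, for every $\bi$, the polynomial $\theta_{(\alpha,\bi,\alpha)}(\psi)$ has degree at most $d$ in $t'$ when it is written in the coordinates $(t',t,\zeta)$.

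For $\psi\in\cA_{p\ell}$, this polynomial is a sum of terms $(t')^j\zeta^{pk+e}\mu(t)$ with $j\leq pd$ and $0\leq e<p$. We have
\[ \sigma_{\rm st}\big((t')^j\zeta^{pk+e}\mu\big)=\zeta^k\,\sigma_{\rm st}\big((t')^j\zeta^e\mu\big). \]
Since $j+e<p(d+1)$, the last factor has total degree at most $d$ in $t'$ and $t''$. Hence $\sigma\psi\in\cA_\ell$. \qed

\medskip
The simple roots other than $\gamma_{c+2},\dots,\gamma_r$ form a diagram of type $A_{a+c-1}$. Let $\mathbf j$ be a reduced word for the longest element of its Weyl group.

\begin{dfn}\label{defB}
Put $\bi_0=(\gamma_r,\gamma_{r-1},\dots,\gamma_{c+2},\mathbf j)$ and
\[ I(q)=\cA\cap\ker\theta_{\bi_0},\qquad B=B(q)=\cA/I(q). \]
For $E\in\cE$, let $\bar x_E\in B$ be the image of a generator of the component of $\cA$ of class $E$. Put $\bar\pi_\tau=\prod_{E\in\tau}\bar x_E$.
\end{dfn}

The ring $B$ is a $\Lambda$-graded domain generated in degree $1$. By \ref{split}, $\sigma$ preserves $I(q)$, so $B$ has a graded splitting.

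\begin{prop}\label{Bchart}
The elements $\bar x_{F_{ki}}$ and $\bar x_{E_j}$, $j>c$, are algebraically independent, and
\[ B[1/\bar\pi_{\tau_0}]=\FF[\bar x_{F_{ki}}][\bar x_{E_{c+1}}^{\pm1},\dots,\bar x_{E_r}^{\pm1}]. \]
\end{prop}

\Pf The elements $f_{\mathbf j}(t)$ are dense in the unitriangular group $N_A$ of $SL_{a+c}$. So $I(q)$ is the ideal of the points $u(y)$ with
\begin{equation}\label{slice}
y=f_{\gamma_r}(t_r)\cdots f_{\gamma_{c+2}}(t_{c+2})\,g,\qquad g\in N_A .
\end{equation}
Write $N_A=N_L\ltimes N_M$. Here $N_L$ is the block diagonal part, in $SL_c\times SL_a$, and $N_M$ is the additive group of $a\times c$ matrices $(M_{ki})$. The entry $M_{ki}$ corresponds to the root $\beta_{ki}=F_{ki}-E_{c+1}$.

The group $N_L$ fixes $v$ and commutes with $f_{\gamma_j}$ for $j\geq c+2$. Replacing $u$ by $ul$ with $l\in N_L$ therefore leaves $uv$ unchanged and replaces $g$ by $l^{-1}g\,{}^ql$. If $g=g_Lg_M$ and $l=u(g_L)^{-1}$, this new element lies in $N_M$. So we may restrict \eqref{slice} to $g\in N_M$, and we obtain a graded embedding
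\[ B\subset\FF[x,t_{c+2},\dots,t_r,M_{ki}]. \]

We claim that, up to nonzero constants,
\[ \bar x_{E_j}=x\,t_r\cdots t_{j+1}\quad(j>c),\qquad \bar x_{F_{ki}}=x\,t_r\cdots t_{c+2}\,M_{ki}. \]
The proposition follows at once from these formulas. We prove the second; the first is proved in the same way.

Let $\beta=F_{ki}-E_r=\gamma_r+\dots+\gamma_{c+2}+\beta_{ki}$. By \eqref{rec},
\[ u_\beta=\sum_{\beta_1+\dots+\beta_s=\beta}\ \frac{y_{\beta_1}\cdots y_{\beta_s}}{\prod_{e=1}^s\big(q(\beta_1+\dots+\beta_e)-1\big)},\qquad\beta_e\neq0 . \]
This is $t_r\cdots t_{c+2}M_{ki}$ times a combination of products of the root vectors $f_{\gamma_r},\dots,f_{\gamma_{c+2}},f_{\beta_{ki}}$ in various orders. A real root vector $f_\alpha$ kills the extremal vector of class $E$ if $(E,\alpha)=0$, and takes it to the nonzero extremal vector of class $E+\alpha$ if $(E,\alpha)=1$. So the only one of these products that does not kill $v$ is $f_{\beta_{ki}}f_{\gamma_{c+2}}\cdots f_{\gamma_r}$. Its order is opposite to the order in \eqref{slice}. Hence it occurs in exactly one summand, in which each $y_{\beta_e}$ contributes a single root vector, and its coefficient is nonzero. \qed

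\begin{prop}\label{Weyl}
Let $\alpha$ be a simple root and $q'=q\circ s_\alpha$. There is an isomorphism $B(q')\cong B(q)$ that acts on classes by $s_\alpha$.
\end{prop}

\Pf Let $n_\alpha\in SL_2$ be the usual representative of $s_\alpha$. The map $\psi\mapsto\psi\circ n_\alpha$ is an automorphism of $\cA$ that acts on classes by $s_\alpha$. Its square is $\pm1$ on each component. By symmetry in $q$ and $q'$, it suffices to show that it takes $I(q')$ into $I(q)$.

We work over the field $L=\FF(t)$, with $y=f_{\bi_0}(t)$ and $u=u(y)$. Filter $V_\ell$ by the number of simple roots other than $\alpha$ in $\beta$, where $\ell E_r+\beta$ is the class. This descending filtration is stable under $N$, $T$ and $SL_2$, and its terms have finite codimension. All operators below act on the quotient by an arbitrary fixed term. We have $qu=uyq$.

On the associated graded module, $u$ acts as $f_\alpha(\kappa)$, where $\kappa=\bar t/(q(\alpha)-1)$ and $\bar t$ is the sum of the variables at the occurrences of $\alpha$ in $\bi_0$. Every simple root occurs in $\bi_0$, so $\kappa\neq0$. Put $\Gamma=T(L)e_\alpha(L)$. In $SL_2$, one has $n_\alpha f_\alpha(\lambda)\in f_\alpha(L)\Gamma$ for every $\lambda\neq0$. Write $n_\alpha f_\alpha(\kappa)=f_\alpha(\kappa')g$ with $g\in\Gamma$, and put $u'=n_\alpha ug^{-1}$. Then $u'$ acts on the graded module as $f_\alpha(\kappa')$, and
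\begin{equation}\label{conj}
q'u'=u'\,(gyqg^{-1}).
\end{equation}

We move $g$ to the right through the factors of $y$. Passing a factor for a root other than $\alpha$ only rescales its variable. We can pass the factors for $\alpha$ provided that $\kappa+z\neq0$ for every partial sum $z$ of their variables. This holds, since the first of these variables has coefficient $q(\alpha)/(q(\alpha)-1)$ in $\kappa+z$. Thus
\[ gyqg^{-1}=f_{\bi_0}(t')\,g',\qquad g'\in\Gamma, \]
for a tuple $t'$ of elements of $L$. On the graded module, \eqref{conj} shows that $g'$ acts as an element of $f_\alpha(L)q'$. Since also $g'\in\Gamma$, it acts as $q'$.

Let $u''\in N$ be the solution of \eqref{rec} for $q'$ and $f_{\bi_0}(t')$. It satisfies the same equation \eqref{conj} as $u'$, so $u'(u'')^{-1}$ commutes with $q'$. Since $q'$ is injective, this operator preserves each weight space. On the graded module it is an element of $f_\alpha(L)$, so it is the identity. Therefore $n_\alpha uv=u'gv$ is a scalar multiple of $u''v$. Every $\psi\in I(q')$ vanishes on $u''v$, and hence $\psi\circ n_\alpha\in I(q)$. \qed

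\begin{theo}\label{special}
There is a configuration $\bP^0$ in general position over $\FF$ and a graded embedding $B\subset R(\bP^0)$ whose image contains all the $x_E$.
\end{theo}

\Pf By \ref{Bchart} and \ref{Weyl}, all $\bar x_E$ are nonzero, and for every simplex $\tau$ the ring $B[1/\bar\pi_\tau]$ has the form described in \ref{charts}(ii). We use only this property. Write $x_i=\bar x_{E_i}$. By \ref{Bchart},
\[ B':=B[1/(x_1\cdots x_r)]=\FF[z_{ki}][x_1^{\pm1},\dots,x_r^{\pm1}], \]
where $z_{k1},\dots,z_{kc}$ is any basis of the component of $B'$ of class $H_k$.

For a subset $J\subset\{1,\dots,r\}$ with $c$ elements, let $B_J\subset B'$ be the chart of the simplex $\{E_j:j\notin J\}$. It is a standard chart \eqref{std} for a suitable choice of the bases $z_{ki}$. So it is defined in $B'$ by the conditions $\nu_i\geq0$, $i\in J$, where $\nu_i$ is the valuation attached to a coordinate point $P_i$ of these bases. Now $\nu_i$ is the $x_i$-adic valuation of $B[1/\prod_{j\neq i}x_j]$. Hence neither $\nu_i$ nor $P_i$ depends on $J$. We obtain a linearly general configuration $\bP^0$ with
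\[ B\subset\bigcap_JB_J=R(\bP^0). \]

The same construction applies to $B$ regraded by any $w\in W$. For a permutation of the $E_i$ it gives the permuted configuration. For $w\in S_a$ it gives the same standard chart with permuted rows. We claim that in this case the valuations $\nu_j$, $j>c$, do not change. Let $wE_c=F_{kc}$; we may assume $k\neq0$. The old and the new $\nu_j$ are the $x_j$-adic valuations of the charts of
\[ (\tau_0\setminus\{E_j\})\cup\{E_c\}\qquad\text{and}\qquad(\tau_0\setminus\{E_j\})\cup\{F_{kc}\}. \]
Since $(E_c,F_{kc})=0$, we obtain a common localization by inverting one variable other than $x_j$ in each chart. So the valuations agree.

Thus, for $w\in S_a$, the configuration of the regraded ring is the transform of $\bP^0$ described in Section 2. By induction, all iterated transforms of $\bP^0$ come from regradings of $B$, and so they are linearly general. Finally, $\bar x_E$ is a nonzero multiple of $x_E$ by \ref{charts}(i). \qed

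\section{Generators of $\Cox(X)$}

Let $\OO$ be a discrete valuation ring with residue field $\FF$ and uniformizer $\varepsilon$. Let $\bP$ be any lift to $\OO$ of the configuration $\bP^0$ of \ref{special}. By \ref{lift}, it is in general position. Put $R=R(\bP)$ and $R^0=R(\bP^0)$.

\begin{prop}\label{exact}
For every $D\in\cC\cap\Lambda$, we have $R^0_D=B_D$, and the reduction map $R_D\to R^0_D$ is surjective.
\end{prop}

\Pf We use induction on $\deg D$. The case $D=0$ is clear.

Suppose that $(D,E)<0$ for some $E\in\cE$. Distinct exceptional classes pair nonnegatively, so $E$ has coefficient at least $1$ in any nonnegative expression of $D$. Thus $D-E\in\cC$. Both statements follow by induction, since $R^0_D=x_ER^0_{D-E}$.

It remains to treat $D\in\cN\cap\cC$. Extend the splitting of $B$ to its field of fractions by $\sigma(g/h^p)=\sigma(g)/h$. This field contains $R^0$. Let $f\in R^0_D$. By \ref{asym}, $f^{p^e}$ is a polynomial in the $x_E$ for large $e$, so it lies in $B$. Hence
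\[ f=\sigma^e(f^{p^e})\in B . \]

Let $Z$ and $Z^0$ be the schemes $Z(D)$ of $\bP$ and $\bP^0$. For admissible $m$, we have
\[ R[1/m]/\varepsilon R[1/m]=R^0[1/m]=B[1/m]. \]
So $Z^0$ is the special fibre of $Z$, and there is an exact sequence
\[ 0\to\OO_Z(1)\stackrel{\varepsilon}{\longrightarrow}\OO_Z(1)\to\OO_{Z^0}(1)\to0 . \]
The graded splitting preserves each $B[1/m]$. Therefore the $p^e$-th power map and $\sigma^e$ make $\OO_{Z^0}(1)$ a direct summand of $\OO_{Z^0}(p^e)$, as a sheaf of abelian groups. By \ref{asym}, it follows that $H^1(Z^0,\OO_{Z^0}(1))=0$.

By \ref{proper}, the $\OO$-module $H^1(Z,\OO_Z(1))$ is finitely generated. Multiplication by $\varepsilon$ is surjective on it, so it is zero. Hence $H^0(Z,\OO_Z(1))\to H^0(Z^0,\OO_{Z^0}(1))$ is surjective. By \ref{asym}, this is the map $R_D\to R^0_D$. \qed

\medskip
We call points over $\Bbbk$ {\em very general} if their affine coordinates are algebraically independent over the prime field. This excludes countably many hypersurfaces in the space of configurations.

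\begin{theo}\label{Gen}
Let $X$ be the blow-up of $(\PP^{c-1})^{a-1}$, of dimension at least $2$, at any number $r>c$ of very general points, over a field of any characteristic. For every $\ell\geq1$, the space $\Cox(X)^\ell$ is spanned by products of $\ell$ elements of degree $1$. In particular, $\Cox(X)$ is generated by elements of degree at most $1$. Moreover, the subring
\[ \Cox^+(X)=\bigoplus_{D\in\cC\cap\Lambda}H^0(X,\OO_X(D)) \]
is generated by its own elements of degree $1$.
\end{theo}

\Pf If $\Bbbk$ has characteristic $p$, take $\OO=\FF[[\varepsilon]]$. If it has characteristic $0$, choose any $p$ and let $\OO$ be the ring of Witt vectors of $\FF$. Each residue class in $\OO$ is uncountable, so we can lift $\bP^0$ to a configuration $\bP$ whose coordinates are algebraically independent over the prime field. The assertions are unaffected by field extensions. So it suffices to prove them for the generic fibre of $\bP$, whose Cox ring is $R[1/\varepsilon]$.

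Let $D\in\cC\cap\Lambda$ have degree $\ell\geq1$. By \ref{exact} and fact (c), the space $R^0_D=B_D$ is spanned by products of $\ell$ homogeneous elements of $B$ of degree $1$. By fact (b), the classes of these factors lie in $\cC$. So the factors lift to $R$ by \ref{exact}. Since $R_D$ is a finite $\OO$-module and $R_D/\varepsilon R_D=R^0_D$, the products of the lifts span $R_D$ by Nakayama's lemma. This proves the statement about $\Cox^+(X)$.

Now let $D$ be any effective class of degree $\ell\geq2$. If $D\in\cN$, then $D\in\cC$ by \ref{orbit}, and we are done. Otherwise $(D,E)<0$ for some $E\in\cE$. Then $R_D=x_ER_{D-E}$, and we conclude by induction on $\ell$. \qed

\begin{coro}
Let $X$ be as in \ref{Gen}.

(i) Every effective class of degree $\ell\geq1$ is a sum of $\ell$ effective classes of degree $1$.

(ii) For $D\in\cC\cap\Lambda$, the number $h^0(X,\OO_X(D))$ does not depend on the characteristic.

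(iii) If $X$ is of finite type, then $\Cox(X)$ is generated in degree $1$. This includes the three cases left open in \cite{LP}.
\end{coro}

\Pf Part (i) is immediate. By \ref{exact}, the number in (ii) equals $\dim B_D$ both in characteristic $p$ and in characteristic $0$.

In (iii) the group $W$ is finite. If $D\neq0$ is effective, then $\sum_{w\in W}wD$ is a nonzero effective class orthogonal to all roots. So it is a positive multiple of $-K$. Since $\deg(-K)=ab+bc+ca-abc>0$, we get $\deg D>0$. \qed

\begin{rem}
Outside finite type, ``degree at most $1$'' cannot in general be replaced by ``degree $1$''. The plane cubic through $9$ points has degree $0$, and the plane quartic through $14$ points has degree $-2$. The elements $x_E$ alone do not span the degree $1$ part either: for $8$ points in the plane one needs the anticanonical sections \cite{BP}.
\end{rem}

For Del Pezzo surfaces, generation in degree $1$ holds for every surface \cite{BP}, and the relations are quadratic (the last case was settled in \cite{TVV}). This suggests the following stronger statement, which we have not proved.

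\begin{conj}
For every configuration in general position, the ring $\Cox^+(X)$ is generated in degree $1$, and its ideal of relations is generated by quadrics.
\end{conj}

\end{document}
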